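# The size of the machine: exact memory exponents for correlated catalysis and sequential state preparation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A small thermal machine can carry out any transition that lowers the free energy, provided that it may leave arbitrarily weak correlations behind. This paper determines how large such a machine must be, for every pair of energy-incoherent states with a strict free-energy gap.

A catalyst that is returned exactly, with residual correlation $\varepsilon$, needs dimension $\varepsilon^{-\kappa+o(1)}$. The exponent is $\kappa=\frac{\alpha_-}{1-\alpha_-}+\frac{\alpha_+}{\alpha_+-1}$, where $\alpha_-<1<\alpha_+$ are the orders nearest to $1$ at which the Rényi free energies of input and target agree. The first term alone gives the free energy that the catalyst must store. Previous results gave only the order of that free energy, and only for some pairs of states.

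A memory that serves $n$ inputs one at a time and releases nearly independent outputs needs dimension $n^{\kappa_{\rm seq}+o(1)}$. Here $\kappa_{\rm seq}$ is the smallest shift of the variable $\alpha/(\alpha-1)$ that restores all the Rényi second laws. Whenever this exponent is positive, exact independence requires exponential dimension. Both converses allow coherent memories with arbitrary Hamiltonians, and both exponents are attained by classical machines.

## I. Introduction

Thermodynamics gives two different answers to the question of which transitions a small cyclic machine can perform. If the machine, or catalyst, must end up independent of the system, a whole family of Rényi free energies must decrease. These are the "second laws" of Brandão et al. [2], which build on [1], [3]. If the catalyst may become correlated with the system, Müller [4] showed that only the ordinary free energy matters, and that the correlation can be made as weak as desired. Shiraishi and Sagawa [5] extended this to coherent states under Gibbs-preserving maps.

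The two answers are compatible because the catalyst grows as the correlation vanishes. Müller left the search for efficient catalysts open. Rubboli and Tomamichel [6] proved that the catalyst needs free energy of order $\log(1/\varepsilon)$ when a second law of order $\alpha\in[1/2,1)$ is strictly violated, and that this order is achievable. Their constants do not match, and their theorem does not cover violations at other orders. Lipka-Bartosik and Korzekwa [7] derived sufficient dimensions from second-order asymptotics. Boes, Ng and Wilming [8] gave lower bounds in the different regime of a vanishing entropy gap.

A machine that is actually reused faces a related problem. It receives a stream of inputs and must release each output before the next input arrives. Its own state is unimportant, but its outputs should be independent. Li and Lipka-Bartosik [9] recently studied the memory that this requires when independence is exact. They asked whether arbitrarily weak correlations among the outputs can change the growth of the memory dimension.

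Here we find the exact exponent in both problems. In each of them, the second laws that correlation allows a machine to violate determine how large it must be. The exponents are different: it is cheaper to keep the outputs independent of each other than to keep them independent of the machine.

The proofs use several earlier ideas.

- The reduction of state conversion to stochastic dominance uses the perfected log-likelihood ratio of Mu, Pomatto, Strack and Tamuz [10]; see also [11].
- That slowly varying independent noise creates stochastic dominance is known from [12].
- The sequential machine is a variable-length code followed by a queue, as in Jelinek's analysis of buffer overflow [13]. Its converse optimizes a block bound over the length of a window, as in the uncertainty-focusing bounds of Sahai and of Chang and Sahai [14].
- The machine also uses the fluctuating-battery condition of [15] and the clocked register of [16].

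Section II sets up the problems and states the results, and Section III evaluates them on examples. Section IV treats catalysts and Section V treats sequential machines. Section VI compares the two. The technical lemmas are proved in the appendices.

## II. Notation, problem setup and main results

All systems are finite-dimensional and all logarithms are natural. The input state $p$ commutes with its Gibbs state $g>0$, and the target state $q$ commutes with its Gibbs state $g'>0$. We identify these four states with probability vectors. If the Hamiltonians are degenerate, then $g$ and $g'$ are uniform and the commutation condition is no restriction.

Let $X=\ln(p(x)/g(x))$ with $x\sim p$, and let $Y=\ln(q(y)/g'(y))$ with $y\sim q$. Fix $A>0$ with $|X|,|Y|\le A$. The Rényi free energies, measured from equilibrium in units of $k_BT$, are
$$D_\alpha(p)=\frac{\ln \mathbb E\,e^{(\alpha-1)X}}{\alpha-1},\qquad D_\alpha(q)=\frac{\ln \mathbb E\,e^{(\alpha-1)Y}}{\alpha-1}\qquad(\alpha\ge0),$$
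with $D_1(p)=\mathbb EX$ and $D_1(q)=\mathbb EY$. They are nondecreasing in $\alpha$. **Throughout, we assume $D_1(p)>D_1(q)$.**

A catalyst or memory has a Gibbs state $h>0$ of our choice. A channel is *free* if it maps $g\otimes h$ to $g'\otimes h$. Thermal and noisy operations are free, so the converses apply to them. Our constructions use only classical free maps, which those operations approximate arbitrarily well [1].

The *size* of a catalyst or memory is $W=1/\lambda_{\min}(h)$. For a degenerate Hamiltonian this is the dimension. In general it also charges for large energy gaps, which could otherwise store unlimited free energy in two levels.

**Definition 1.** A state $c$ is an *$\varepsilon$-correlated catalyst* if some free channel maps $p\otimes c$ to a state $\tau$ whose catalyst marginal is exactly $c$ and which satisfies $\frac12\|\tau-q\otimes c\|_1\le\varepsilon$. Let $W_{\rm cat}(\varepsilon)$ be the infimum of the size over such catalysts, and let $D_{\rm cat}(\varepsilon)$ be the infimum of the relative entropy $D(c\|h)$.

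This is the definition in [6], with trace distance in place of purified distance.

**Definition 2.** A *sequential machine* consists of a memory in an arbitrary initial state and free channels $\Lambda_1,\dots,\Lambda_n$. In round $i$, the channel $\Lambda_i$ acts on a fresh copy of $p$ and the memory, and the output system is released. Let $W_{\rm seq}(n,\varepsilon)$ be the infimum of the size over machines whose joint output is within trace distance $\varepsilon$ of $q^{\otimes n}$.

For $\varepsilon=0$ this is the independent-preparation task of [9], here with all free channels allowed.

### A. Review of state conversion

For a state $\rho$ with Gibbs state $\gamma$, put
$$S_\rho(t)=\operatorname{Tr}(\rho-e^t\gamma)_+=\max_{0\le T\le I}\operatorname{Tr}T(\rho-e^t\gamma).\tag{1}$$
This function is continuous and falls from $1$ to $0$, so it is the survival function of a random variable. Taking $T=I$ gives $1-S_\rho(t)\le e^t$. If $G$ is an independent unit exponential variable, then
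$$S_p(t)=\mathbb E(1-e^{t-X})_+=\Pr(X-G>t).$$
The variable $X-G$ is the perfected log-likelihood ratio of [10].

By (1), no free channel increases $S_\rho(t)$. For classical states this condition is also sufficient.

**Theorem 1 (Blackwell [17]).** Let $\rho,\tau$ be probability vectors with positive Gibbs vectors $\gamma,\gamma'$. A stochastic matrix maps $\rho$ to $\tau$ and $\gamma$ to $\gamma'$ if and only if $S_\rho(t)\ge S_\tau(t)$ for all real $t$.

We also use Cramér's theorem and the contraction principle [19], and the following consequence of Frenkel's integral formula [18], valid for all quantum states:
$$D(\rho\|\gamma)\ge\int_0^\infty S_\rho(t)\,dt.\tag{2}$$
The fidelity is $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$. It does not decrease under channels, $\sqrt{1-F}$ is a metric, and $1-F$ is at most both $\frac12\|\rho-\sigma\|_1$ and $\frac12D(\rho\|\sigma)$.

### B. Main results

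Define
$$\Phi(\theta)=\frac{\mathbb Ee^{\theta X}-\mathbb Ee^{\theta Y}}{\theta},\qquad \Phi(0)=D_1(p)-D_1(q)>0.$$
The sign of $\Phi(\alpha-1)$ is that of $D_\alpha(p)-D_\alpha(q)$. Let $\alpha_-$ be the largest solution of $D_\alpha(p)=D_\alpha(q)$ in $(0,1)$, and let $\alpha_+$ be the smallest solution in $(1,\infty)$. Set
$$\kappa_-=\frac{\alpha_-}{1-\alpha_-},\qquad \kappa_+=\frac{\alpha_+}{\alpha_+-1}.$$
If either solution does not exist, the corresponding $\kappa_\pm$ is $0$.

**Theorem 2.** As $\varepsilon\to0$,
$$\ln W_{\rm cat}(\varepsilon)=(\kappa_-+\kappa_++o(1))\ln\tfrac1\varepsilon,\qquad D_{\rm cat}(\varepsilon)=(\kappa_-+o(1))\ln\tfrac1\varepsilon .$$
One family of classical catalysts with degenerate Hamiltonians attains both formulas. The lower bounds hold even if exact return is dropped and only $1-F(\tau,q\otimes c)\le\varepsilon$ is required.

Both formulas also hold if the trace-distance condition in Definition 1 is replaced by two conditions: the mutual information between system and catalyst is at most $\varepsilon$, and the system marginal is within $\varepsilon$ of $q$.

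No genericity is assumed. The two Rényi curves may touch without crossing, and $p$ and $q$ may have zero entries.

For the second result, use the variable $s=\alpha/(\alpha-1)$ and write $D_p[s]=D_\alpha(p)$, $D_q[s]=D_\alpha(q)$. The orders $\alpha>1$ correspond to $s>1$, and the orders $0\le\alpha<1$ to $s\le0$. On each branch these functions are nonincreasing in $s$. Let $\kappa_{\rm seq}$ be the least $\kappa\ge0$ such that
$$D_p[s]\ge D_q[s+\kappa]\qquad\text{for all }s>1\text{ and all }s\le-\kappa.\tag{3}$$
For $\kappa=0$ these are the second laws. Lemma 4 shows that a least such $\kappa$ exists.

**Theorem 3.** For every fixed $\varepsilon\in(0,1)$,
$$\ln W_{\rm seq}(n,\varepsilon)=(\kappa_{\rm seq}+o(1))\ln n .$$
Moreover, for each $\kappa>\kappa_{\rm seq}$ there is a constant $C$ such that, for all $n$ and $\varepsilon\in(0,1)$, a degenerate memory of dimension at most $C(n/\varepsilon)^\kappa$ suffices. That machine applies the same classical map in every round.

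**Corollary 1.** We have $\kappa_{\rm seq}\le\max\{\kappa_-,\kappa_+-1\}$. Also, $\kappa_{\rm seq}>0$ if and only if $D_\alpha(p)<D_\alpha(q)$ for some $\alpha>0$. In that case $W_{\rm seq}(n,0)$ grows at least exponentially in $n$.

Arbitrarily weak correlations therefore reduce the memory dimension from exponential to polynomial for every such transition. This answers the question from [9] quoted above.

## III. Examples

### A. Forming a state from one pure bit

Take a degenerate qutrit with $p=(\frac12,\frac12,0)$ and $q=(\frac23,\frac16,\frac16)$. Here $D_\alpha(p)=\ln\frac32$ for all $\alpha$, and $D_\alpha(q)$ crosses this value only at $\alpha_+=2$. Thus $\kappa_-=0$ and $\kappa_+=2$. Condition (3) reduces to $1+\kappa\ge2$, so $\kappa_{\rm seq}=1$.

| Task | Dimension needed |
|---|---|
| One output, residual correlation $\varepsilon$ | $\varepsilon^{-2+o(1)}$ |
| $n$ outputs, fixed joint error | $n^{1+o(1)}$ |
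| $n$ exactly independent outputs | at least $(4/3)^n$ |

The last line follows by comparing largest eigenvalues. Reusing an optimal catalyst with error $\varepsilon/n$ per round would cost $n^{2+o(1)}$, the square of what is necessary.

### B. Violations on both sides

Take a degenerate four-level system with
$$p=\tfrac1{399}(196,169,25,9),\qquad q=\tfrac1{399}(225,121,49,4).$$
The free-energy gap is about $0.0164$. The sum $\sum p_i^\alpha-\sum q_i^\alpha$ vanishes at $\alpha=0,\frac12,1,2$. Ordered by base, its coefficients change sign four times. By Descartes' rule for exponential sums, these are all its real zeros, and they are simple.

Hence $\kappa_-=1$ and $\kappa_+=2$. The catalyst needs dimension $\varepsilon^{-3+o(1)}$ and free energy $(1+o(1))\ln(1/\varepsilon)$. No second law of order in $[1/2,1)$ is violated, so the lower bound of [6] does not apply to this pair.

## IV. Correlated catalysts

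This section proves Theorem 2. Write $L=\ln(1/\varepsilon)$.

### A. Achievability

The catalyst is designed so that the distribution of its log-eigenvalues has a slowly varying logarithmic slope. Where that slope is $-\theta$, the comparison in Theorem 1 has the sign of $\Phi(\theta)$. We make the tails nearly as steep as the positivity of $\Phi$ permits, and cut them where their mass falls to $\varepsilon$. Correlation is needed only to repair the two cuts.

*1) The catalyst.* Fix $-1<\theta_l<0<\theta_r$ such that $\Phi>0$ on $[\theta_l,\theta_r]$. For a small $\delta\in(0,1]$, define $V$ by
$$V(0)=0,\qquad V'(z)=\max\{\theta_l,\min\{\delta z,\theta_r\}\}.$$
The *levels* of the catalyst are the points $z\in\delta\mathbb Z$ in $[z_0,z_1]$, where $z_0<0<z_1$ are lattice points. Level $z$ contains
$$n(z)=\big\lceil \delta^{-1}e^{V(z_1)+z_1-V(z)-z}\big\rceil$$
basis states. The dimension is $d=\sum_z n(z)$, and $h$ is uniform. Each state in level $z$ has probability $e^{z+\lambda}/d$, where $\lambda$ normalizes the total.

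Since $V(z)+z$ is increasing, rounding changes $n(z)$ by a factor $r(z)\in[1,1+\delta]$. The total probability of level $z$ is therefore
$$c(z)=K\,r(z)\,e^{-V(z)},$$
where $K$ lies between two positive constants. Constants in this subsection do not depend on $z_0$, $z_1$ or $\varepsilon$.

**Lemma 1.** There are $\delta,B>0$ such that, for all $z_0$ and $z_1$,
$$S_{p\otimes c}(t+\lambda)\ge S_{q\otimes c}(t+\lambda)\qquad\text{for }z_0+A\le t\le z_1-B .$$
If $\alpha_+$ does not exist, one can fix $\theta_r$, $\delta$ and $z_1$ so that the inequality holds for all $z_0$ and all $t\ge z_0+A$.

*Proof.* See Appendix A.

*2) The output.* Given that the catalyst is in level $z$, let the system be in the state $q_z=(1-\epsilon_z)q+\epsilon_zg'$, where
$$\epsilon_z=\begin{cases}1,&\text{if }\alpha_+\text{ exists and }z>z_1-A-B,\\ \min\{1,e^{z_0+A-z}\},&\text{otherwise.}\end{cases}$$
This defines a state $\tau$ with catalyst marginal exactly $c$. We check $S_\tau(t+\lambda)\le S_{p\otimes c}(t+\lambda)$ in three ranges. We use $S_c\le S_{p\otimes c}$, which holds because discarding a system preserves Gibbs states.

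- *The range of Lemma 1.* Thermalizing the system with probability $\epsilon_z$ on level $z$ is a free map from $q\otimes c$ to $\tau$. Hence $S_\tau\le S_{q\otimes c}$, and Lemma 1 applies.
- *The range $t\le z_0+A$.* A level with $\epsilon_z=1$ contributes equally to $S_\tau$ and $S_c$. On any other level, every log-likelihood ratio of $\tau$ is at least $\lambda+z+\ln\epsilon_z=\lambda+z_0+A$. The positive part in (1) then cuts nothing, and the contributions again agree. So $S_\tau(t+\lambda)=S_c(t+\lambda)$.
- *The range $t\ge z_1-B$, when $\alpha_+$ exists.* On a level with $\epsilon_z<1$, every log-likelihood ratio is at most $\lambda+z+A\le\lambda+t$, so that level contributes nothing. So $S_\tau(t+\lambda)\le S_c(t+\lambda)$.

By Theorem 1, a classical free map takes $p\otimes c$ to $\tau$.

*3) Error and size.* The function $V(z)+z$ has slope at least $1+\theta_l>0$. Sums of $e^{-V(z)-z}$ over the levels are thus within a constant factor of their first term. It follows that
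$$\tfrac12\|\tau-q\otimes c\|_1\le\sum_zc(z)\epsilon_z\le C\big(e^{-V(z_0)}+e^{-V(z_1)}\big),\tag{4}$$
where the second term is absent if $\alpha_+$ does not exist. For the same reason, $\ln d=\ln n(z_0)+O(1)$. Since $e^{z_0+\lambda}=c(z_0)d/n(z_0)$, we obtain
$$\lambda=-z_0-V(z_0)+O(1),\qquad \ln d=\lambda+V(z_1)+z_1+O(1).$$
The free energy is $D(c\|h)=\sum_zc(z)(z+\lambda)=\lambda+O(1)$.

Choose $V(z_0)=L+O(1)$, and also $V(z_1)=L+O(1)$ if $\alpha_+$ exists, so that the right side of (4) is at most $\varepsilon$. Then
$$D(c\|h)=\frac{1+\theta_l}{|\theta_l|}L+O(1),\qquad \ln d=\Big(\frac{1+\theta_l}{|\theta_l|}+\frac{1+\theta_r}{\theta_r}\Big)L+O(1).$$
If $\alpha_+$ does not exist, then $z_1$ is fixed and the last fraction is absent.

Now let $\theta_l\downarrow\alpha_--1$, or $\theta_l\downarrow-1$ if $\alpha_-$ does not exist. If $\alpha_+$ exists, let $\theta_r\uparrow\alpha_+-1$. Doing this slowly enough as $\varepsilon\to0$ gives both upper bounds with one family.

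Finally, concavity of the entropy gives $H(q_z)\ge(1-\epsilon_z)H(q)$. The mutual information of $\tau$ is therefore at most
$$H\Big(\sum_zc(z)q_z\Big)-(1-\varepsilon)H(q)=O(\varepsilon L).$$
The extra factor $L$ does not affect the exponents. ∎

### B. Converse

Assume only that a free channel maps $p\otimes c$ to a state $\tau$ with $1-F(\tau,q\otimes c)\le\varepsilon$. Definition 1 implies this. The mutual-information version implies it with $3\varepsilon$ in place of $\varepsilon$, by the triangle inequality for $\sqrt{1-F}$.

*1) Reduction to a real random variable.* The state $c$ need not commute with $h$. Let $Z$ be independent of $X$ and $Y$, with $\Pr(Z>t)=S_c(t)$. From (1), (2) and $c\le Wh$,
$$\Pr(Z\le t)\le e^t,\qquad Z\le\ln W,\qquad -1\le\mathbb EZ\le D(c\|h).\tag{5}$$
The operator $p\otimes c-e^tg\otimes h$ is block diagonal in the system index, and likewise for $q$. Hence
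$$a(t):=S_{p\otimes c}(t)=\Pr(X+Z>t),\qquad b(t):=S_{q\otimes c}(t)=\Pr(Y+Z>t).$$
For $\theta>-1$, put $M(\theta)=\mathbb Ee^{\theta Z}$ and $J(\theta)=\int e^{\theta t}|a(t)-b(t)|\,dt$. Fubini's theorem gives
$$\int e^{\theta t}\big(a(t)-b(t)\big)\,dt=\Phi(\theta)M(\theta),\qquad J(0)\le2A.\tag{6}$$

An exact conversion would force $b\le a$. The next lemma bounds the failure of this inequality in two ways, one for each tail.

**Lemma 2.** For all $t$ and all $\eta\in(0,1]$,
$$b(t)-a(t)\le\eta\,(1-b(t))+\min\{4\varepsilon/\eta,\ e^t\},\tag{7}$$
$$b(t)-a(t)\le2\eta\, b(t-1)+\frac{2\varepsilon}{\eta}\,\mathbf 1\Big[e^t\le\frac{8\varepsilon W}{\eta^2\min_yg'(y)}\Big].\tag{8}$$

*Proof.* See Appendix B.

*2) The cost of each zero.* We prove two inequalities:
$$\mathbb EZ\ge(\kappa_--o(1))L,\tag{9}$$
$$\mathbb EZ\le\ln W-(\kappa_+-o(1))L\qquad\text{whenever }\ln W=O(L).\tag{10}$$
Together with (5), they imply both lower bounds in Theorem 2. If the relevant $\alpha_\pm$ does not exist, the inequality is already contained in (5).

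Otherwise, suppose that one of them fails by a fixed multiple of $L$ along a sequence $\varepsilon\to0$.

- For (9), put $\theta_0=\alpha_--1$ and $\beta=1+\theta_0$. Failure implies $\mathbb EZ=O(L)$. On $(-1,0)$ we have $\theta\,\mathbb EZ\le\ln M(\theta)\le-\ln(1+\theta)$.
- For (10), put $\theta_0=\alpha_+-1$. Pass to a subsequence on which $\ln W/L\to w$, and put $\beta=1+\theta_0-w\theta_0$. On $(0,\infty)$ we have $-\ln(1+\theta)\le\ln M(\theta)\le\theta\ln W$.

In both cases the convex functions $L^{-1}\ln M$ are uniformly bounded near $\theta_0$. Along a further subsequence they converge, near $\theta_0$, to a continuous function $m$.

Since $\Phi(\theta_0)=0$, identity (6) gives $J(\theta_0)=2\int e^{\theta_0t}(b-a)_+\,dt$. Integrate (7) in the first case and (8) in the second. The result is
$$J(\theta_0)\le C\big(\eta M(\theta_0)+\eta^{-C}\varepsilon^{\beta+o(1)}\big),\tag{11}$$
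where $C$ depends only on $p,q,g,g'$.

For $\zeta\in(0,1)$ we have $\Phi((1-\zeta)\theta_0)>0$, because $\theta_0$ is the zero nearest to the origin on its side. By (6) and Hölder's inequality,
$$\Phi((1-\zeta)\theta_0)\,M((1-\zeta)\theta_0)\le J((1-\zeta)\theta_0)\le J(\theta_0)^{1-\zeta}(2A)^\zeta .$$
Take $\eta=\varepsilon^\rho$ in (11), with $\rho>0$ fixed. For small $\zeta$, taking logarithms and passing to the limit gives
$$m((1-\zeta)\theta_0)\le(1-\zeta)\max\{m(\theta_0)-\rho,\ C\rho-\beta\}.$$
Letting $\zeta\to0$ shows that $m(\theta_0)\le C\rho-\beta$. Letting $\rho\to0$ gives $m(\theta_0)\le-\beta$.

By Jensen's inequality, $\theta_0\,\mathbb EZ\le\ln M(\theta_0)\le(-\beta+o(1))L$. Dividing by $\theta_0$ gives (9) in the first case and (10) in the second. This contradicts the assumed failure. ∎

## V. Sequential machines

This section proves Theorem 3. Both directions compare a block of inputs with an equally unlikely block of outputs.

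Let $X_\ell$ and $Y_\ell$ be the log-likelihood ratios of $\ell$ independent copies of $p$ and of $q$. Let $\xi_\ell(u)$ and $\psi_\ell(u)$ be the $u$-quantiles of $X_\ell-G$ and $Y_\ell-G$. Thus
$$S_{p^{\otimes\ell}}(\xi_\ell(u))=S_{q^{\otimes\ell}}(\psi_\ell(u))=1-u.$$
Since $-G$ has $u$-quantile $\ln u$,
$$|\xi_\ell(u)-\ln u|\le\ell A,\qquad|\psi_\ell(u)-\ln u|\le\ell A.\tag{12}$$
For $E>0$ define
$$x_+(E)=\inf_{s>1}\{D_p[s]+(s-1)E\},\qquad x_-(E)=\sup_{s\le0}\{D_p[s]+(s-1)E\},$$
and define $y_\pm(E)$ from $q$ in the same way. These functions are finite and concave or convex, hence continuous. As $E\to0$, we have $x_\pm(E)\to D_1(p)$ and $y_\pm(E)\to D_1(q)$.

**Lemma 3.** Uniformly for $E$ in compact subsets of $(0,\infty)$,
$$\ell^{-1}\xi_\ell(1-e^{-\ell E})\to x_+(E),\qquad \ell^{-1}\xi_\ell(e^{-\ell E})\to x_-(E).$$
The same holds for $\psi_\ell$ and $y_\pm$.

**Lemma 4.** Condition (3) holds if and only if $y_\pm(E)-x_\pm(E)\le\kappa E$ for both signs and all $E>0$. Consequently
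$$\kappa_{\rm seq}=\sup_{E>0}\frac{\max\{0,\ y_+(E)-x_+(E),\ y_-(E)-x_-(E)\}}{E}<\infty.\tag{13}$$

*Proofs.* See Appendix C.

### A. Achievability

The machine converts blocks of a fixed length $N$. Each conversion deposits a random amount $\Delta$ of entropy in a buffer. This amount is negative on average, and the machine fails only when the buffer overflows. Below, $g$ and $g'$ applied to strings denote product probabilities.

**Lemma 5.** For every $\kappa>\kappa_{\rm seq}$ there are a block length $N$ and a conditional distribution $P(\mathbf y,\Delta\mid\mathbf x)$, with $\Delta\in\mathbb Z$ and $\mathbf x$ in the support of $p^{\otimes N}$, such that:

1. if $\mathbf x\sim p^{\otimes N}$, then $\mathbf y\sim q^{\otimes N}$;
2. $\sum_{\mathbf x,\Delta}g(\mathbf x)P(\mathbf y,\Delta\mid\mathbf x)e^{-\Delta}\le g'(\mathbf y)/5$ for every $\mathbf y$;
3. if $\mathbf x\sim p^{\otimes N}$, then $\mathbb Ee^{\Delta/\kappa}\le1$.

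*Proof.* See Appendix D.

*1) The memory.* A register value is a tuple $\omega=(j;x_1,\dots,x_j;y_{j+1},\dots,y_N)$ with $0\le j<N$. It lists the inputs collected so far and the outputs still to be released. Give it the weight
$$w(\omega)=e^{j/N}\prod_{i\le j}g(x_i)\prod_{i>j}g'(y_i).$$
The memory has a degenerate Hamiltonian. Its basis is divided into *cells* $(\omega,k)$, where $k\in\{0,\dots,K\}$ is the buffer level. Cell $(\omega,k)$ contains $\nu(\omega,k)=\lceil C_0w(\omega)e^k\rceil$ states, where $C_0=N/\min_\omega w(\omega)$. Then
$$C_0w(\omega)e^k\le\nu(\omega,k)\le e^{1/N}C_0w(\omega)e^k,\tag{14}$$
and the total dimension is $O(e^K)$.

*2) One round.* The machine stores its input as $x_{j+1}$ and releases $y_{j+1}$.

- If $j<N-1$, it advances $j$ and keeps $k$.
- If $j=N-1$, it now holds a full block $\mathbf x$. It draws $(\mathbf y,\Delta)$ from Lemma 5 and moves to the register value $(0;\mathbf y)$ and the level $k'=\max\{k+\Delta,0\}$.

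In both cases the new memory state is uniform within its cell. For now the transition is left undefined if $k'>K$ or if $\mathbf x$ is outside the support of $p^{\otimes N}$. These rules define a substochastic matrix $\Gamma$.

*3) The map is free.* We claim that $\Gamma(g\otimes h)\le g'\otimes h$ entrywise. Equivalently, for each output $y$ and cell $(\omega',k')$, the flow into them from the weights $g(x)\nu(\omega,k)$ is at most $g'(y)\nu(\omega',k')$.

If $j<N-1$, the destination has a single predecessor, and $e^{1/N}g(x)w(\omega)=g'(y)w(\omega')$. The claim follows from (14).

If $j=N-1$, let $y$ be the released symbol. A level $k$ that leads to $k'$ satisfies $k\le k'-\Delta$. By (14), the flow into $(y,(0;\mathbf y),k')$ is at most
$$C_0\,g'(y)\sum_{\mathbf x,\Delta}g(\mathbf x)P(\mathbf y,\Delta\mid\mathbf x)\sum_{k\le k'-\Delta}e^{k+1}\le\frac{e^2}{5(e-1)}\,C_0\,g'(y)\,g'(\mathbf y)\,e^{k'}.$$
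Since $e^2<5(e-1)$, the claim follows again.

Complete $\Gamma$ by sending all undefined probability to the distribution proportional to $g'\otimes h-\Gamma(g\otimes h)$. The completed matrix is stochastic and maps $g\otimes h$ exactly to $g'\otimes h$.

*4) The error.* Start with $j=k=0$ and with the register holding a block distributed as $q^{\otimes N}$. If $K$ were infinite, the outputs would be exactly independent with law $q$. The error is therefore at most the probability of an overflow.

The increments $\Delta_1,\Delta_2,\dots$ are independent and identically distributed. An overflow requires $\Delta_i+\dots+\Delta_{i'}>K$ for some $i\le i'\le n$. By property 3 and the maximal inequality for nonnegative supermartingales, each starting index $i$ contributes probability at most $e^{-K/\kappa}$. Taking $K=\lceil\kappa\ln(n/\varepsilon)\rceil$ gives error at most $\varepsilon$ and dimension $O((n/\varepsilon)^\kappa)$. ∎

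### B. Converse

We cut the output into windows of logarithmic length and find a rare event that a small machine must produce at the wrong frequency.

Suppose that $\ln W\le w\ln n$ along a sequence $n\to\infty$, where $0\le w<\kappa_{\rm seq}$. By (13), choose a sign, $E>0$ and $\delta\in(0,1)$ such that
$$(1-\delta)\,\frac{y_\pm(E)-x_\pm(E)}{E}>w.\tag{15}$$
Put $\ell=\lfloor(1-\delta)\ln n/E\rfloor$, $u=e^{-\ell E}$ and $m=\lfloor n/\ell\rfloor$. There are $m$ disjoint windows of length $\ell$, and $mu\to\infty$.

*1) One window.* Measure each output in a common eigenbasis of $q$ and $g'$, and condition on all results before a given window. The memory is then in some state $\mu\le Wh$, independent of the coming inputs. The rounds of the window compose to a free channel $\Lambda$.

For a set $\mathcal A$ of output strings, define a test on the inputs by
$$T=\operatorname{Tr}_{\rm mem}\big[\Lambda^\dagger(\mathbf 1_{\mathcal A}\otimes I)(I\otimes\mu)\big].$$
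The conditional probability of $\mathcal A$ is $r(\mathcal A)=\operatorname{Tr}Tp^{\otimes\ell}$. Since $\mu\le Wh$ and $\Lambda$ is free, $\operatorname{Tr}Tg^{\otimes\ell}\le Wg'(\mathcal A)$. By (1), for every $t$,
$$r(\mathcal A)\le S_{p^{\otimes\ell}}(t)+e^tW\,g'(\mathcal A).\tag{16}$$
We apply this to $\mathcal A=\{Y_\ell>t'\}$. Writing $q(\mathcal A)$ for its probability under $q^{\otimes\ell}$, we have $S_{q^{\otimes\ell}}(t')=q(\mathcal A)-e^{t'}g'(\mathcal A)$.

*2) The sign $+$.* Take $t=\xi_\ell(1-u/4)$ and $t'=\psi_\ell(1-u)$. By Lemma 3 and (15), $t'-t\ge\ln(4W)$ for large $n$. Also $q(\mathcal A)\ge u$ and $e^{t'}g'(\mathcal A)\le q(\mathcal A)$. Hence (16) gives
$$r(\mathcal A)\le u/4+q(\mathcal A)/4\le q(\mathcal A)/2.$$

*3) The sign $-$.* Take $t=\xi_\ell(4u)$ and $t'=\psi_\ell(u)$. Again $t'-t\ge\ln W$ for large $n$. Now $q(\mathcal A^c)+e^{t'}g'(\mathcal A)=u$. Hence $q(\mathcal A^c)\le u$, while (16) gives
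$$r(\mathcal A^c)\ge4u-u=3u.$$

*4) Counting windows.* These bounds hold for every past. For the sign $+$, the number of windows in $\mathcal A$ is stochastically at most $\mathrm{Bin}(m,q(\mathcal A)/2)$, whereas under $q^{\otimes n}$ it is $\mathrm{Bin}(m,q(\mathcal A))$. For the sign $-$, the number in $\mathcal A^c$ is stochastically at least $\mathrm{Bin}(m,3u)$, whereas under $q^{\otimes n}$ it is at most $\mathrm{Bin}(m,u)$.

Since $mu\to\infty$, Chebyshev's inequality shows that the count distinguishes the output from $q^{\otimes n}$ with vanishing error. The trace distance therefore tends to $1$. ∎

Corollary 1 is proved in Appendix E.

## VI. Conclusions

Weak correlations let a machine violate the Rényi second laws, at a cost in size that the same laws determine. The two models pay this cost differently.

- A catalyst must be nearly independent of its output. Its spectrum must accommodate both kinds of rare event at once, so the costs from $\alpha<1$ and $\alpha>1$ add. Only the first cost requires stored free energy at leading order.
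- A sequential memory may be correlated with what it has released. Only the more expensive kind of rare event matters, which is why (13) contains a maximum.

Two questions remain outside these results. The system states were assumed to commute with their Gibbs states, and the exponents for coherent inputs or targets are not determined here. We also do not determine the growth of $W_{\rm seq}(n,0)$ when $\kappa_{\rm seq}=0$, or the size of the exact sequential penalty studied in [9].

## Appendix A: Proof of Lemma 1

Put $\varphi=S_p-S_q$. This function is continuous, vanishes on $[A,\infty)$, and satisfies $|\varphi(u)|\le\min\{1,e^u\}$. Identity (6) with $Z=-G$ gives $\int e^{\theta u}\varphi(u)\,du=\Phi(\theta)/(1+\theta)$. Let $4\mu>0$ be the minimum of this quantity over $[\theta_l,\theta_r]$.

The difference to be bounded equals $\sum_zc(z)\varphi(t-z)$. For $t\ge z_0+A$, lattice points below $z_0$ would contribute nothing. The difference is then a positive multiple of
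$$\Sigma(t)=\delta\sum_{\substack{u\in t-\delta\mathbb Z\\ t-z_1\le u\le A}}r(t-u)\,\varphi(u)\,e^{V(t)-V(t-u)}.$$

For $u\le0$ we have $V(t)-V(t-u)\le\theta_lu$, so the summand has modulus at most $2e^{(1+\theta_l)u}$. Choose $B$ so that the range $u<-B$ contributes at most $\mu$ in modulus, both to $\Sigma(t)$ and to $\int e^{V'(t)u}\varphi(u)\,du$. This choice is uniform in $t$ and in $\delta\le1$.

If $t\le z_1-B$, the sum includes all lattice points of $[-B,A]$. On that interval,
$$|V(t)-V(t-u)-V'(t)u|\le\delta u^2/2,\qquad 1\le r\le1+\delta.$$
As $\delta\to0$, this part of the sum differs by $o(1)$ from $\int_{-B}^Ae^{V'(t)u}\varphi(u)\,du\ge3\mu$, uniformly in $t$, $z_0$ and $z_1$. Hence $\Sigma(t)>0$ for small $\delta$.

Now suppose that $\alpha_+$ does not exist. Let $A_0$ be the largest atom of the nonzero signed measure $\mathrm{law}(X)-\mathrm{law}(Y)$. Its weight is positive, because $\Phi(\theta)>0$ for large $\theta$. So $\varphi=0$ on $[A_0,\infty)$, and $\varphi>0$ on $[A_0-3\beta,A_0)$ for some $\beta>0$.

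Let $\varphi_*>0$ be the minimum of $\varphi$ on $[A_0-2\beta,A_0-\beta]$. First choose $\theta_r\ge1$ with $\beta\varphi_*e^{\theta_r\beta}\ge8$. Then choose $B$ and $\delta\le\beta/2$ as above, and fix $z_1\ge\theta_r/\delta+A+B$.

It remains to treat $t>z_1-B$. There $V(t)-V(t-u)=\theta_ru$ in every term of $\Sigma(t)$. If $t-z_1\ge A_0-3\beta$, all terms are nonnegative. Otherwise the sum includes at least $\beta/(2\delta)$ points of $[A_0-2\beta,A_0-\beta]$, and all negative terms have $u<A_0-3\beta$. Thus
$$\Sigma(t)\ge\tfrac12\beta\varphi_*e^{\theta_r(A_0-2\beta)}-2(\delta+1/\theta_r)e^{\theta_r(A_0-3\beta)}\ge0.\qquad\square$$

## Appendix B: Proof of Lemma 2

Write $\sigma=q\otimes c$ and $\gamma=g'\otimes h$. Let $T$ project onto the positive part of $\sigma-e^t\gamma$, and put $u=\operatorname{Tr}T\sigma$, $v=\operatorname{Tr}T\tau$. Since $a(t)\ge S_\tau(t)\ge v-e^t\operatorname{Tr}T\gamma$,
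$$b(t)-a(t)\le u-v.$$
Monotonicity of the fidelity under the measurement $\{T,I-T\}$ gives
$$(\sqrt u-\sqrt v)^2+(\sqrt{1-u}-\sqrt{1-v})^2\le2\varepsilon.$$

The second square yields $1-v\le(1+\eta)(1-u)+4\varepsilon/\eta$. Also $1-u\le1-b(t)$ and $b(t)-a(t)\le1-a(t)\le e^t$. These three facts prove (7).

For (8) we may assume $T\ne0$, since otherwise $b(t)=0$. The first square yields $u-v\le2\sqrt{2\varepsilon u}$. This is always at most $\eta u+2\varepsilon/\eta$, and it is at most $\eta u$ when $u\ge8\varepsilon/\eta^2$. Because $T$ is a nonzero projector,
$$u\ge e^t\operatorname{Tr}T\gamma\ge e^t\min_yg'(y)/W.$$
So $u\ge8\varepsilon/\eta^2$ whenever the indicator in (8) vanishes. Finally, $b(t-1)\ge u-e^{t-1}\operatorname{Tr}T\gamma\ge u/2$. $\square$

## Appendix C: Proofs of Lemmas 3 and 4

Let $f(\theta)=\ln\mathbb Ee^{\theta X}$. By Cramér's theorem, $X_\ell/\ell$ satisfies a large deviation principle with rate function $f^*$. The independent variable $-G/\ell$ satisfies one with rate $|v|$ for $v\le0$ and $\infty$ for $v>0$. By the contraction principle, the rate function of their sum is the infimal convolution of the two, namely
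$$I(x)=\sup_{\theta\ge-1}\{\theta x-f(\theta)\}.$$
With $s=1+1/\theta$ we have $f(\theta)/\theta=D_p[s]$. Solving $\theta x-f(\theta)\le E$ for $x$ therefore gives $\{I\le E\}=[x_-(E),x_+(E)]$.

*Lemma 3.* If $x>x_+(E)$, the infimum of $I$ on $[x,\infty)$ exceeds $E$. If $x<x_+(E)$, the ray $(x,\infty)$ contains a point where $I<E$, because $I$ is convex and vanishes at $\mathbb EX$. The large deviation bounds now give $\ell^{-1}\xi_\ell(1-e^{-\ell E})\to x_+(E)$. The lower tail is treated in the same way. Monotone functions that converge pointwise to a continuous limit converge locally uniformly. $\square$

*Lemma 4.* We first show that
$$D_p[s]=\sup_{E>0}\{x_+(E)-(s-1)E\}\quad(s>1),\qquad D_p[s]=\inf_{E>0}\{x_-(E)-(s-1)E\}\quad(s\le0).\tag{17}$$
In each identity, one inequality is the definition of $x_\pm$. For the other, take $\theta=1/(s-1)$ and $E=\theta f'(\theta)-f(\theta)$. The point $f'(\theta)=D_p[s]+(s-1)E$ has rate $E$, so it lies in $[x_-(E),x_+(E)]$. This $E$ is positive unless $X$ is constant, and in that case one lets $E\downarrow0$. The same identities hold for $q$.

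Suppose $y_+\le x_++\kappa E$ for all $E$. Then (17) gives, for $s>1$,
$$D_q[s+\kappa]\le\sup_E\{x_+(E)-(s-1)E\}=D_p[s].$$
Conversely, if $D_q[s+\kappa]\le D_p[s]$ for all $s>1$, then
$$y_+(E)\le\inf_{s>1}\{D_q[s+\kappa]+(s+\kappa-1)E\}\le x_+(E)+\kappa E.$$

Suppose $y_-\le x_-+\kappa E$ for all $E$. Then (17) gives, for $s\le-\kappa$,
$$D_q[s+\kappa]\le\inf_E\{x_-(E)-(s-1)E\}=D_p[s].$$
Conversely, if $D_q[s+\kappa]\le D_p[s]$ for all $s\le-\kappa$, then
$$y_-(E)=\sup_{s\le-\kappa}\{D_q[s+\kappa]+(s+\kappa-1)E\}\le x_-(E)+\kappa E.$$

The differences $y_\pm-x_\pm$ are negative for small $E$. By (12) and Lemma 3 they never exceed $2A$. So (13) is finite. $\square$

## Appendix D: Proof of Lemma 5

Let $U$ be uniform on $(0,1)$, and put $\tilde X=\xi_N(U)$, $\tilde Y=\psi_N(U)$. Given $U$, draw $\mathbf x$ from its conditional law given $X_N-G=\tilde X$. Independently, draw $\mathbf y$ from its conditional law given $Y_N-G=\tilde Y$. Set
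$$\Delta=\big\lceil\tilde Y-\tilde X+\ln(1+\tilde Y^2)+3\big\rceil,$$
and let $P$ be the resulting conditional law of $(\mathbf y,\Delta)$ given $\mathbf x$. Property 1 holds by construction.

*Property 2.* The joint density of $(\mathbf y,\tilde Y)$ at $\tilde Y=t\le Y_N(\mathbf y)$ is $q^{\otimes N}(\mathbf y)e^{t-Y_N(\mathbf y)}=g'(\mathbf y)e^t$, and it vanishes for larger $t$. Since $\tilde X\le X_N(\mathbf x)$, the sum in property 2 is
$$\mathbb E\big[e^{-X_N(\mathbf x)-\Delta};\,\mathbf y\big]\le e^{-3}\,\mathbb E\Big[\frac{e^{-\tilde Y}}{1+\tilde Y^2};\,\mathbf y\Big]\le\pi e^{-3}g'(\mathbf y)\le\frac{g'(\mathbf y)}5 .$$

*Property 3.* Put $R=-\ln\min\{U,1-U\}$, so that $R-\ln2$ is a unit exponential variable. Fix $\kappa_{\rm seq}<\kappa_1<\kappa_2<\kappa$. We claim that for some $\rho>0$ and all large $N$,
$$\tilde Y-\tilde X\le\kappa_1R-\rho N\qquad\text{for every }U.\tag{18}$$
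Choose $E_0>0$ with $y_+(E_0)<x_-(E_0)$, and put $E_1=\max\{E_0,(2A+1)/\kappa_1\}$.

- If $R\le NE_0$, monotonicity of the quantiles and Lemma 3 give $\tilde Y-\tilde X\le N\big(y_+(E_0)-x_-(E_0)+o(1)\big)$.
- If $NE_0\le R\le NE_1$, Lemmas 3 and 4 give $\tilde Y-\tilde X\le\kappa_{\rm seq}R+o(N)$. This is at most $\kappa_1R-N\big((\kappa_1-\kappa_{\rm seq})E_0-o(1)\big)$.
- If $R\ge NE_1$, then (12) gives $\tilde Y-\tilde X\le2AN\le\kappa_1R-N$.

This proves (18). By (12), $|\tilde Y|\le AN+R$. Hence, for large $N$,
$$\ln(1+\tilde Y^2)+4\le(\kappa_2-\kappa_1)R+\rho N/2.$$
Therefore $\mathbb Ee^{\Delta/\kappa}\le e^{-\rho N/(2\kappa)}\,\mathbb Ee^{\kappa_2R/\kappa}$. The last expectation is finite and does not depend on $N$, so the bound is below $1$ for large $N$. $\square$

## Appendix E: Proof of Corollary 1

Let $\kappa=\max\{\kappa_-,\kappa_+-1\}$. In the variable $s$, the orders $\alpha_-$ and $\alpha_+$ sit at $-\kappa_-$ and $\kappa_+$.

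If $s\le-\kappa$, or if $s>1$ and $s\ge\kappa_+$, then $D_p[s]\ge D_q[s]\ge D_q[s+\kappa]$. If $1<s<\kappa_+$, then $s+\kappa\ge\kappa_+$, and so
$$D_p[s]\ge D_p[\kappa_+]=D_q[\kappa_+]\ge D_q[s+\kappa].$$
Thus (3) holds. The criterion for $\kappa_{\rm seq}>0$ is (3) with $\kappa=0$, together with continuity at $\alpha=0$.

If the output is exactly $q^{\otimes n}$, apply (16) to a single window of length $n$ and maximize over $\mathcal A$. This gives $S_{q^{\otimes n}}(t+\ln W)\le S_{p^{\otimes n}}(t)$ for all $t$, and hence $\ln W\ge\psi_n(u)-\xi_n(u)$ for all $u$. By Lemma 3,
$$\liminf_{n\to\infty}\frac1n\ln W_{\rm seq}(n,0)\ge y_\pm(E)-x_\pm(E)$$
for both signs and every $E>0$. If $\kappa_{\rm seq}>0$, one of these differences is positive by (13). $\square$
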